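\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hs}{\mathcal{H}}

\title[Removable singularities for the MSS]{Removable singularities for viscosity solutions to the minimal surface system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that closed sets of zero $(n-1)$-dimensional Hausdorff measure are removable for $n$-dimensional minimal varieties in the viscosity sense, in every dimension and codimension. More generally, they are removable for White's $(n,h)$-sets. The size condition is sharp, and no bound on slope, area, or multiplicity is assumed.

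In particular, a continuous map solving the minimal surface system away from such a subset of its graph is a viscosity solution everywhere. We also show that a compact $\Hs^{n-1}$-null set adds nothing but itself to an $n$-convex hull, and that the limit set of a bounded minimal $n$-submanifold has positive $\Hs^{n-1}$ measure.

The main lemma engulfs the exceptional set in a barrier obtained by solving a prescribed $\sigma_m$-curvature equation, where $m$ is the codimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and $m\ge1$, and set $N:=n+m$. For a symmetric matrix $A$, let $\tr_nA$ be the sum of its $n$ smallest eigenvalues. Let $U\subset\R^N$ be open and let $h\ge0$. Following White \cite{Wh16}, a relatively closed set $Z\subset U$ is an \emph{$(n,h)$-set} in $U$ if
\begin{equation}\label{eq:nh}
\tr_nD^2H(p)\le h|\nabla H(p)|
\end{equation}
whenever $H$ is $C^2$ near $p\in Z$, the restriction $H|_Z$ has a local maximum at $p$, and $\nabla H(p)\ne0$. This is the barrier principle for submanifolds with mean curvature at most $h$, taken as a definition. The support of any $n$-varifold with $\|\delta V\|\le h\|V\|$ is an $(n,h)$-set \cite[2.8]{Wh16}.

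For $\Omega\subset\R^n$ open and $u\in C^0(\Omega;\R^m)$, write $\psi_u(x):=(x,u(x))$. Dimler \cite[Proposition 2.9]{Dim26} showed that $u$ solves the \emph{minimal surface system} (MSS) in the viscosity sense of Savin \cite{Sa18} exactly when its graph $\psi_u(\Omega)$ is an $(n,0)$-set in $\Omega\times\R^m$.

This paper concerns removable singularities. The model result is Shiffman's theorem \cite{Sh68} that a complex variety of real dimension $n$ extends across any closed $\Hs^{n-1}$-null set. Harvey and Lawson \cite{HL75} took up the corresponding problem for minimal varieties. For Lipschitz graphs, the area in a ball of radius $r$ is $O(r^n)$ and a cutoff argument applies; see \cite[Corollary 4.9]{Dim23}, which is used in \cite{Dim26}. For graphs of codimension one, there are the theorems of De Giorgi--Stampacchia \cite{DGS65} and Simon \cite{Si77}. In general nothing is known in advance about the area near the exceptional set, and even the convex hull property is in question. Our main theorem solves the viscosity form of the problem.

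\begin{theorem}[Removability]\label{thm:main}
Let $U\subset\R^{n+m}$ be open and let $S\subset U$ be relatively closed with $\Hs^{n-1}(S)=0$. Then the closure in $U$ of any $(n,h)$-set in $U\setminus S$ is an $(n,h)$-set in $U$.
\end{theorem}

\begin{remark}
An $n$-dimensional half-plane is minimal away from its edge, but is not an $(n,h)$-set for any $h$. Thus ``zero measure'' cannot be weakened to ``locally finite measure''. The closest earlier result we know is the theorem of Harvey and Lawson \cite[Theorem 10.5]{HL14} on degenerate elliptic subequations. Applied to characteristic functions, it gives the case $h=0$ when $S$ has locally finite $\Hs^{n-2}$ measure, or zero $(n-2)$-capacity. Their method is to make $S$ the polar set of a Riesz potential. It cannot pass dimension $n-2$, since larger sets are not polar even in a flat $n$-plane.
\end{remark}

The theorem applies to every minimal submanifold properly immersed in $U\setminus S$, and to every varifold that is stationary there. For graphs it gives the following, with no Lipschitz hypothesis.

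\begin{theorem}[Removability for the MSS]\label{thm:graph}
Let $u\in C^0(\Omega;\R^m)$, and let $E\subset\Omega$ be relatively closed with $\Hs^{n-1}(\psi_u(E))=0$. If $u$ solves the MSS in $\Omega\setminus E$, classically or in the viscosity sense, then $u$ solves the MSS in $\Omega$ in the viscosity sense.
\end{theorem}

If $u\in C^{0,\alpha}$, it suffices that $\Hs^{\alpha(n-1)}(E)=0$. The map $(|x_1|,0,\dots,0)$ shows that Theorem \ref{thm:graph} is sharp. Together with Savin's regularity theorem, it removes singularities in the classical sense when the boundary values are nearly flat.

\begin{corollary}[Classical Removability]\label{cor:flat}
Let $\ell:\R^n\to\R^m$ be affine. There is an $\varepsilon_*=\varepsilon_*(n,m,|D\ell|)>0$ with the following property. Suppose $u\in C^0(\overline{B_1^n};\R^m)$ is a classical solution in $B_1^n\setminus E$, where $E\subset B_{1/2}^n$ is compact and $\Hs^{n-1}(\psi_u(E))=0$. If $|u-\ell|<\varepsilon_*$ on $\partial B_1^n$, then $u$ is analytic in $B_1^n$.
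\end{corollary}

The \emph{$n$-convex hull} of a compact set $K\subset\R^N$ (see \cite{HL13}) is
\[
\widehat K:=\Big\{x:\ \varphi(x)\le\sup_K\varphi\ \text{ for all }\varphi\in C^\infty(\R^N)\text{ with }\tr_nD^2\varphi\ge0\Big\}.
\]
It contains every compact minimal $n$-submanifold with boundary in $K$. The next result is a real counterpart of the polynomial convexity of compact sets of zero length.

\begin{theorem}[Hulls]\label{thm:hull}
If $K,S\subset\R^N$ are compact and $\Hs^{n-1}(S)=0$, then $\widehat{K\cup S}=\widehat K\cup S$. In particular, $\widehat S=S$.
\end{theorem}

The \emph{limit set} of an immersion $f:M\to\R^N$ consists of the limits of $f(p_i)$ along sequences $p_i$ leaving every compact subset of $M$.

\begin{corollary}[Limit Sets]\label{cor:limit}
Let $M$ be a nonempty $n$-manifold without boundary. The limit set of any bounded minimal immersion $f:M\to\R^N$ has positive $\Hs^{n-1}$ measure.
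\end{corollary}

Our strategy, like that of the Decoupling Lemma in \cite{Dim26}, is to move a contact point off the singular set. There this is done with an affine tilt and Santilli's Lusin property \cite{San20}, which presupposes that the whole set is an $(n,0)$-set. That is what we must prove, so we deform the barrier until it swallows $S$.

The operator $\tr_n$ gives no evident control over how far the barrier has to move. We therefore use the smaller class of hypersurfaces whose curvatures $\sigma_1,\dots,\sigma_m$ are positive. These are still barriers, and $\sigma_m$ has divergence structure. Nothing is lost in scaling, because a sphere of radius $r$ in $\R^{n+m}$ has $\int\sigma_m=cr^{n-1}$. We prescribe $\sigma_m$ to be large in the directions of $S$, and show that the resulting barrier has almost the same quermassintegral $\int\sigma_{m-1}$ as the original one. It follows that the added region has small $n$-dimensional projections, whereas an $(n,h)$-set always has large ones.

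Section 2 collects what we need about $(n,h)$-sets and curvature equations. Section 3 contains the barrier construction, which we call the Engulfing Lemma, and the proofs of the results above. Section 4 discusses the limits of the method.

\section{Preliminaries}

Constants $c,C>0$ depend only on $n$ and $m$ unless otherwise indicated, and $|D|$ is the Lebesgue measure of $D\subset\R^N$. For $P\in G(n,\R^N)$, we write $\pi_P$ for the orthogonal projection onto $P$. The invariant probability measure on the Grassmannian is $dP$.

\subsection{$(n,h)$-sets}

The first lemma is standard (compare \cite[Section 2]{Wh16}).

\begin{lemma}\label{lem:perturb}
Let $Z$ be relatively closed in $U$. Suppose $H|_Z$ has a local maximum at $p$ and $D^2H(p)$ has a positive eigenvalue. Then there are a quadratic polynomial $H'$ and a local maximum $p'$ of $H'|_Z$ such that $\nabla H'(p')\neq0$ and $(p',\nabla H'(p'),D^2H')$ is as close as we like to $(p,\nabla H(p),D^2H(p))$. Consequently, on an $(n,h)$-set, \eqref{eq:nh} also holds when $\nabla H(p)=0$.
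\end{lemma}

\begin{proof}
Let $Q$ be the second order Taylor polynomial of $H$ at $p$, minus $\delta|x-p|^2$. Choose $\delta>0$ small so that $D^2Q$ is invertible and has a positive eigenvalue. Then $Q|_Z$ has a strict local maximum at $p$. If $\nabla Q(p)\ne0$, we are done. Otherwise $p$ is the only critical point of $Q$, and $p$ is not an interior point of $Z$. Take $a$ small with $p+a\notin Z$. Then $H':=Q(\cdot-a)$ has a local maximum on $Z$ near $p$, and has no critical point on $Z$.
\end{proof}

Next we use the Monge--Amp\`ere equation to concentrate the Hessian of a small convex function on a given set. Test functions of this kind are familiar from the ABP estimate and from \cite{Se18}.

\begin{lemma}\label{lem:convex}
Let $K\subset\overline{B_1}\subset\R^N$ be compact and let $\mu>0$. Suppose $\Hs^n(\pi_PK)\le\mu$ for each coordinate $n$-plane $P$. Then there is a smooth convex function $G$ on $B_2$ such that $|G|+|\nabla G|\le C\mu^{1/n}$ on $\overline{B_1}$, and the $m+1$ largest eigenvalues of $D^2G$ are at least $1$ on $K$. In particular, $\tr_nD^2G\ge1$ on $K$.
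\end{lemma}

\begin{proof}
For each coordinate plane $P$, choose a smooth $f_P>0$ on $P\cap\overline{B_2}$ with $f_P\ge1$ on $\pi_PK$ and $\int f_P\le2\mu$. By \cite{CNS84}, there is a smooth convex $g_P$ with $\det D^2g_P=f_P$ in $P\cap B_2$ and zero boundary values. Alexandrov's estimate and convexity give $|g_P|+|\nabla g_P|\le C\mu^{1/n}$ on $P\cap\overline{B_1}$.

Set $b:=\binom Nn$ and $G:=b\sum_Pg_P\circ\pi_P$. Given any $n$-plane $W$, the Cauchy--Binet formula provides a coordinate plane $P$ with $|\det(\pi_P|_W)|^2\ge1/b$. Hence $\det(D^2G|_W)\ge b^{n-1}\ge1$ on $K$, so $D^2G|_W$ has an eigenvalue at least $1$. Now let $W$ be spanned by eigenvectors for the $n$ smallest eigenvalues.
\end{proof}

\begin{lemma}[Large Projections]\label{lem:large}
If $Z$ is an $(n,h)$-set in $B_r(p)$ with $p\in Z$ and $hr\le1$, then
\[\int\Hs^n(\pi_PZ)\,dP\ge cr^n.\]
\end{lemma}

\begin{proof}
We may take $p=0$ and $r=2$. Suppose that, in some orthonormal frame, all coordinate projections of $K:=Z\cap\overline{B_1}$ have measure at most $\mu$. Take $G$ from Lemma \ref{lem:convex} and set $H:=(2n+4)G-|x|^2$. If $\mu$ is less than a dimensional constant, then $H|_K$ has its maximum in the open ball $B_1$. At that point $|\nabla H|\le3$ and $\tr_nD^2H\ge4$, contrary to \eqref{eq:nh}. So in every frame, the measures of the coordinate projections have sum at least $c$. Averaging over frames finishes the proof.
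\end{proof}

\subsection{Admissible hypersurfaces}

Let $A$ be a symmetric $d\times d$ matrix. The functions $\sigma_j(A)$ and the \emph{Newton tensors} $T_j(A)$ are defined by
\[
\det(I+tA)=\sum_jt^j\sigma_j(A),\qquad \operatorname{adj}(I+tA)=\sum_jt^jT_j(A).
\]
We write $A|_L$ for the restriction of $A$, as a quadratic form, to a subspace $L$. For a unit vector $\tau$,
\begin{equation}\label{eq:newton}
T_j(A)(\tau,\tau)=\sigma_j(A|_{\tau^\perp}),\qquad \tr T_j=(d-j)\sigma_j,\qquad \tr(T_{j-1}A)=j\sigma_j.
\end{equation}
The G\aa rding cone is $\Gamma_k:=\{\sigma_1>0,\dots,\sigma_k>0\}$, and $\Gamma_0$ is the whole space. We use the following standard facts \cite{Ga59,LT94}.
\begin{itemize}
\item[(G1)] $\Gamma_k$ is an open convex cone whose closure contains the positive semi-definite matrices.
\item[(G2)] If $A\in\Gamma_k$ and $B\in\overline{\Gamma_k}$, then $\sigma_k(A+B)\ge\sigma_k(A)$. For $j<k$, the quotient $\sigma_k/\sigma_j$ does not decrease when a positive semi-definite matrix is added to $A$.
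\item[(G3)] If $A\in\Gamma_k$, then $T_j(A)>0$ for $j\le k-1$. Equivalently, the restriction of $A$ to any hyperplane lies in $\Gamma_{k-1}$.
\end{itemize}

\begin{lemma}\label{lem:algebra}
Let $A\in\Gamma_k$, $k\ge1$, have eigenvalues $\kappa_1\ge\dots\ge\kappa_d$.
\begin{itemize}
\item[(i)] $\tr_{d-k+1}A\ge\sigma_k(A)/\sigma_{k-1}(A)$.
\item[(ii)] If $j\le k-1$ and $i_1<\dots<i_j$, then $|\kappa_{i_1}\cdots\kappa_{i_j}|\le d^j\sigma_j(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\kappa':=(\kappa_2,\dots,\kappa_d)\in\Gamma_{k-1}$. For $k\geq2$, letting $\kappa_1\to\infty$ in (G2) gives $(\sigma_k/\sigma_{k-1})(\kappa)\le(\sigma_{k-1}/\sigma_{k-2})(\kappa')$. Iterating proves (i).

For (ii), which is essentially in \cite{LT94}, note that $\kappa\in\Gamma_{j+1}$. By (i), $\kappa_{j+1}+\dots+\kappa_d>0$, so $|\kappa_i|\le d\kappa_{j+1}$ for $i>j$. Also $\sigma_j(\kappa)=\kappa_1\sigma_{j-1}(\kappa')+\sigma_j(\kappa')\ge\kappa_1\sigma_{j-1}(\kappa')$ when $j\geq1$. By induction, $\sigma_j(\kappa)\ge\kappa_1\cdots\kappa_j$, and (ii) follows.
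\end{proof}

Let $D\subset\R^N$ be a smooth bounded domain, with boundary $\Sigma$, outer unit normal $\nu$, and second fundamental form $A=d\nu$. On $\Sigma$ we abbreviate $\sigma_j=\sigma_j(A)$ and $T_j=T_j(A)$, and $Y^\top$ is the tangential part of a vector $Y$. We call $\Sigma$ \emph{admissible} if $A\in\Gamma_m$ everywhere. Since $d=n+m-1$ here, Lemma \ref{lem:algebra} then gives
\begin{equation}\label{eq:barrier}
\tr_nA\ge\sigma_m/\sigma_{m-1}>0.
\end{equation}
The Newton tensors are divergence free on $\Sigma$ \cite{Re73}. Integrating $\Div_\Sigma(T_{j-1}Y^\top)$ for a smooth vector field $Y$ and $j\geq1$ yields
\begin{equation}\label{eq:reilly}
j\int_\Sigma\sigma_j\,Y\cdot\nu=\int_\Sigma\sum_{a,b}T_{j-1}(e_a,e_b)\,D_{e_a}Y\cdot e_b,
\end{equation}
where $\{e_a\}$ is an orthonormal tangent frame.

We call $D$ \emph{star-shaped} if $\Sigma=\{\rho(\omega)\omega:\omega\in\Sph^{N-1}\}$ for a smooth function $\rho>0$. In that case $x\cdot\nu>0$ and
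\begin{equation}\label{eq:cone}
(x\cdot\nu)\,d\Hs^{N-1}=\rho^N\,d\omega.
\end{equation}
Our barriers come from the following existence theorem. It is due to Caffarelli, Nirenberg and Spruck when only $\alpha_0$ is present, which includes $m=1$, and to Chen, Shang and Tu otherwise.

\begin{theorem}[\cite{CNS86}; \cite{CST21}, Theorem 1.1]\label{thm:exist}
Let $\alpha_0,\dots,\alpha_{m-1}$ be smooth positive functions on $\R^N\setminus\{0\}$ such that each $|x|^{m-l}\alpha_l(x)$ is nonincreasing along rays from the origin. Suppose there are $0<r_1<r_2$ such that
\[
\sum_{l=0}^{m-1}\binom{N-1}{l}|x|^{m-l}\alpha_l(x)-\binom{N-1}{m}
\]
is nonnegative for $|x|\le r_1$ and nonpositive for $|x|\ge r_2$. Then there is a star-shaped domain with admissible boundary $\Sigma\subset\{r_1\le|x|\le r_2\}$ on which $\sigma_m=\sum_{l=0}^{m-1}\alpha_l\sigma_l$. The same holds if $\alpha_0>0$ and $\alpha_1=\dots=\alpha_{m-1}=0$.
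\end{theorem}

We will play the next Crofton-type estimate against Lemma \ref{lem:large}.

\begin{lemma}[Small Projections]\label{lem:small}
If $\Sigma=\partial D$ is admissible, then for every ball $B_r(p)$,
\[
r^m\int\Hs^n\big(\pi_P(D\cap B_r(p))\big)\,dP\le C|D\cap B_{2r}(p)|+C\sum_{j=0}^{m-1}r^{j+1}\int_{\Sigma\cap B_{4r}(p)}\sigma_j .
\]
\end{lemma}

\begin{proof}
Take $p=0$. Fix $P$, let $F:=P^\perp$, and let $\nu^F$ be the component of $\nu$ in $F$. By Sard's theorem, a.e. $y\in\pi_P(D\cap B_r)$ is a regular value of $\pi_P|_\Sigma$. This means that $\nu^F\ne0$ on $\Sigma\cap(y+F)$. For such $y$, and for $w\in F\cap B_r$, either $y+w\in\overline D\cap B_{2r}$, or a nearest point $x$ of $\overline D\cap(y+F)$ to $y+w$ satisfies
\[
x\in\Sigma\cap B_{4r},\qquad y+w=x+t\nu^F(x),\qquad 0<t|\nu^F(x)|<2r .
\]
The map $(x,t)\mapsto x+t\nu^F(x)$ has Jacobian $|\nu^F|^2|\det(I+tA|_L)|$, where $L:=F\cap T_x\Sigma$ has dimension $m-1$. Indeed, its differential sends $L\times\R$ into $F$ with determinant $\pm|\nu^F|\det(I+tA|_L)$, and $\pi_P$ has Jacobian $|\nu^F|$ on the orthogonal complement of $L$ in $T_x\Sigma$.

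The number $\sigma_j(A|_L)$ is the trace of $\Lambda^jA$ over $\Lambda^jL$. So $|\sigma_j(A|_L)|\le C\sigma_j$ for $j\le m-1$, by Lemma \ref{lem:algebra}(ii). The area formula now gives
\[
r^m\Hs^n\big(\pi_P(D\cap B_r)\big)\le C|D\cap B_{2r}|+C\sum_{j=0}^{m-1}r^{j+1}\int_{\Sigma\cap B_{4r}\cap\{\nu^F\ne0\}}|\nu^F|^{1-j}\sigma_j .
\]
Since $j-1<m=\dim F$, the average of $|\nu^F|^{1-j}$ over $P$ is a finite constant. Integrating in $P$ proves the lemma.
\end{proof}

\section{The Engulfing Lemma and its consequences}

We first fix a model barrier. Write $x=(z,y,t)\in\R^{n-1}\times\R^m\times\R$, and set
\[
F_0(x):=t^2+|y|^2-\varepsilon|z|^2+|z|^4,\qquad D_0:=\{F_0<1\},\qquad\Sigma_0:=\partial D_0 .
\]
We have $D^2F_0\ge(-2\varepsilon I_{n-1})\oplus2I_{m+1}$. Fix $\varepsilon=\varepsilon(n,m)>0$ so small that the matrix on the right lies in $\Gamma_{m+1}$. Since $x\cdot\nabla F_0=2F_0+2|z|^4$, the bounded domain $D_0\supset B_1$ is star-shaped. Its boundary is admissible by (G3).

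Let $\rho_0$ be the radial function of $\Sigma_0$, and define
\[
\lambda(x):=\frac{|x|}{\rho_0(x/|x|)},\qquad\xi:=\frac{\nabla\lambda}{|\nabla\lambda|}.
\]
The level sets of $\lambda$ are the dilates of $\Sigma_0$, and $\xi$ is their outer unit normal.

\begin{lemma}[Engulfing Lemma]\label{lem:engulf}
There is an $\eta=\eta(n,m)\in(0,1)$ with the following property. Let $K\subset\{1/2\le|x|\le2\}$ be compact with $\Hs^{n-1}(K)=0$, and let $\delta,\gamma>0$. Then there is a star-shaped domain $D$ with admissible boundary $\Sigma$ such that
\begin{itemize}
\item[(i)] $D_0\cup K\subset D$;
\item[(ii)] $\tr_nA>\eta/|x|$ on $\Sigma$;
\item[(iii)] $\displaystyle|D\setminus D_0|+\sum_{j=0}^{m-1}\int_{\Sigma\cap\{\lambda>1+\delta\}}\sigma_j<\gamma$.
\end{itemize}
\end{lemma}

We derive the results of the introduction before proving the lemma.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z$ be the closure in question. Then $Z\setminus S$ is dense in $Z$ and is an $(n,h)$-set in $U\setminus S$. Suppose that \eqref{eq:nh} fails for some $H$ at some $p\in Z$.

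\medskip
\noindent\emph{Step 1: Improve the test function.}
After subtracting $|x-p|^4$ from $H$, we can find a closed ball $B'\subset U$ about $p$ on which $\tr_nD^2H>h|\nabla H|$, and such that $p$ is the only maximum of $H$ on $Z\cap B'$. Let $L$ bound $|\nabla H|$ and $|D^2H|$ on $B'$, and let $\Lambda>4L$ be a constant to be chosen.

The projections of $S\cap B'$ to $n$-planes are null. So Lemma \ref{lem:convex}, rescaled, gives a convex $G$ with arbitrarily small $C^1(B')$ norm such that the $m+1$ largest eigenvalues of $D^2G$ are at least $\Lambda$ on $S\cap B'$. If this norm is small enough, then $H+G$ attains its maximum over $Z\cap B'$ at an interior point of $B'$, and \eqref{eq:nh} fails for $H+G$ there. This point must therefore lie in $S$.

Lemma \ref{lem:perturb} now gives a quadratic polynomial $H'$ and a local maximum $q$ of $H'|_Z$ such that
\[
0<a:=|\nabla H'(q)|\le2L,\qquad D^2H'\ge-2LI,
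\]
and the $m+1$ largest eigenvalues of $D^2H'$ are at least $\Lambda-2L$.

\medskip
\noindent\emph{Step 2: Reduce to the model barrier.}
By interlacing, the restriction of $D^2H'$ to $\nabla H'(q)^\perp$ has $m$ eigenvalues that are at least $\Lambda-2L$. Choose orthonormal coordinates $(z,y,t)$ centered at $q$, with $t$ in the direction of $\nabla H'(q)$ and $y$ in the corresponding eigendirections. The implicit function theorem shows that, near $q$,
\[
Z\subset\{H'\le H'(q)\}\subset\Big\{t\le-\frac{\Lambda}{4a}|y|^2+\frac{2L}{a}|z|^2\Big\}.
\]
Dilate by the factor $\Lambda/(4a)\ge\Lambda/(8L)$, and translate $q$ to $(0,0,1)\in\Sigma_0$. We keep the names $Z,S,U,q,h$ for the transformed objects. If $\Lambda$ was chosen large enough, we now have $h<\eta/2$ and
\[
Z\subset\big\{t\le1-|y|^2+\tfrac\varepsilon4|z|^2\big\}\quad\text{near }q .
\]
On this set, and near $q$, we have $F_0-1\le-|y|^2-\frac\varepsilon2|z|^2+O(|y|^4+|z|^4)$. Also $F_0<1$ at $(0,0,t)$ for $0<t<1$. Hence there is a closed ball $B\subset U$ about $q$, of radius less than $1/4$, with $Z\cap B\setminus\{q\}\subset D_0$.

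Translate $Z,S,U,B,q$ slightly in the positive $t$ direction. We then have
\[
B\subset\{1/2\le|x|\le2\},\qquad Z\cap\partial B\subset D_0,\qquad\lambda(q)>1 .
\]
Since $Z\setminus S$ is dense in $Z$, there are $q_1\in Z\setminus S$ and $r,\delta\in(0,1)$ with
\[
B_{4r}(q_1)\subset(B\setminus S)\cap\{\lambda>1+\delta\}.
\]

\medskip
\noindent\emph{Step 3: Engulf $S$ and compare projections.}
Given $\gamma>0$, apply Lemma \ref{lem:engulf} with $K=S\cap B$. We claim that $Z\cap B\subset D$.

If not, there is a least $s\ge1$ with $Z\cap B\subset s\overline D$, and there is a point $x\in Z\cap B\cap s\Sigma$. Since $x\notin D$, property (i) shows that $x\notin S\cup\partial B$. Property (ii) is invariant under dilation, so $\tr_nA_{s\Sigma}(x)>\eta/2>h$. Let $d$ be the signed distance to $s\Sigma$, positive outside. For large $b$, the function $d+bd^2$ has a local maximum on $Z$ at $x$ and violates \eqref{eq:nh}. This proves the claim.

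Lemma \ref{lem:large}, Lemma \ref{lem:small}, and property (iii) now give
\[
cr^{n}\le\int\Hs^n\big(\pi_P(Z\cap B_r(q_1))\big)\,dP\le\int\Hs^n\big(\pi_P(D\cap B_r(q_1))\big)\,dP\le Cr^{-m}\gamma .
\]
Since $r$ does not depend on $\gamma$, this is false for small $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Projection gives $\Hs^{n-1}(E)=0$, so $\psi_u(\Omega\setminus E)$ is dense in the graph. Apply Theorem \ref{thm:main} with $U=\Omega\times\R^m$, $S=\psi_u(E)$ and $h=0$, and use \cite[Proposition 2.9]{Dim26}.
\end{proof}

We will use the following form of the maximum principle twice.
\begin{equation}\label{eq:mp}
\begin{gathered}
\text{If $K$ is compact and $Z$ is a bounded $(n,0)$-set in $\R^N\setminus K$,}\\
\text{then $Z\subset\widehat K$.}
\end{gathered}
\end{equation}
Indeed, if $\tr_nD^2\varphi\ge0$ and $\delta>0$, then $\varphi+\delta|x|^2$ can attain its maximum over the compact set $Z\cup K$ only on $K$.

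\begin{proof}[Proof of Corollary \ref{cor:flat}]
By Theorem \ref{thm:graph}, $u$ is a viscosity solution in $B_1^n$. Applying \eqref{eq:mp} with the convex function $(x,w)\mapsto|w-\ell(x)|^2$ gives $\sup_{B_1^n}|u-\ell|<\varepsilon_*$. Take $\varepsilon_*$ to be the constant in Savin's regularity theorem \cite[Theorem 1.5]{Sa18}, which says that such a viscosity solution is $C^2$ in $B_{1/2}^n$. Then $u$ is a classical solution in $B_1^n$, and hence analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
We first check the local maximum principle: for any compact $K'$, the set $\widehat{K'}\setminus K'$ is an $(n,0)$-set in $\R^N\setminus K'$. If not, there are a closed ball $B$ disjoint from $K'$, centered at some $p\in\widehat{K'}$, and a function $H$ with
\[
\tr_nD^2H>0\text{ on }B,\qquad H(p)>0,\qquad H<0\text{ on }\widehat{K'}\cap\partial B .
\]
By compactness and the definition of the hull, there are finitely many smooth $\varphi_i$, with $\tr_nD^2\varphi_i\ge0$ and $\varphi_i\le0$ on $K'$, such that $\psi:=\max(0,\max_i\varphi_i)>H$ on $\partial B$. Let $\varphi$ equal $\max(H,\psi)$ in $B$ and $\psi$ elsewhere. Then $\varphi$ is continuous and is subharmonic on every affine $n$-plane, so its mollifications satisfy $\tr_nD^2\ge0$. But $\varphi=0$ on $K'$ and $\varphi(p)>0$, which contradicts $p\in\widehat{K'}$.

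Now take $K'=K\cup S$. By Theorem \ref{thm:main}, the closure of $\widehat{K'}\setminus K'$ in $\R^N\setminus K$ is a bounded $(n,0)$-set. By \eqref{eq:mp} it lies in $\widehat K$. Thus $\widehat{K'}\subset\widehat K\cup S$, and the reverse inclusion is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
The limit set $S$ is compact, and $f(M)\setminus S$ is a bounded $(n,0)$-set in $\R^N\setminus S$. If $\Hs^{n-1}(S)=0$, then by Theorem \ref{thm:main} its closure is a nonempty compact $(n,0)$-set in $\R^N$. The function $|x|^2$ shows that no such set exists.
\end{proof}

\subsection{Proof of Lemma \ref{lem:engulf}}

We first show that one scalar quantity controls how far an admissible domain containing $D_0$ is from $D_0$. When $m=1$, part (a) below is the usual calibration argument for a mean convex foliation. In general we apply Stokes' theorem in the unit sphere bundle, as in the theory of normal cycles \cite{Za86}. Part (b) uses Rumin's correction of differential forms \cite{Ru94}, in the way it is applied to curvature integrals in \cite{BB07}.

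\begin{lemma}\label{lem:compare}
Let $D$ be star-shaped with admissible boundary $\Sigma$, and suppose $D_0\subset D\subset B_R$. Set
\[\mathcal E:=\int_\Sigma\sigma_{m-1}-\int_{\Sigma_0}\sigma_{m-1}.\]
\begin{itemize}
\item[(a)] We have $\displaystyle|D\setminus D_0|+\sum_{j=0}^{m-1}\int_\Sigma T_j(\xi^\top,\xi^\top)\le C(R)\,\mathcal E$.
\item[(b)] If $Y$ is a smooth vector field on $\R^N\setminus\{0\}$ and $0\le l\le m-1$, then
\[\Big|\int_\Sigma\sigma_l\,Y\cdot\nu-\int_{\Sigma_0}\sigma_l\,Y\cdot\nu\Big|\le C(R,Y)\,\mathcal E .\]
\end{itemize}
\end{lemma}

\begin{proof}
In this proof constants may depend on $R$. Let $A_0(x)$ be the second fundamental form of the level set of $\lambda$ through $x$. By compactness, $|A_0|\le C$ and $A_0-cI\in\Gamma_m$ on $\{1\le|x|\le R\}$.

On $\Sigma$ we have $x\cdot\nu>0$ and $x\cdot\xi\ge c|x|$. So the angle between $\nu$ and $\xi$ is bounded away from $\pi$, and for $s\in[0,1]$ we may define
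\[
X_s:=s\nu+(1-s)\xi,\qquad v_s:=X_s/|X_s|,\qquad\text{with }c\le|X_s|\le1 .
\]
Let $M:=(\R^N\setminus\{0\})\times\Sph^{N-1}$, with points $(x,v)$. Consider the maps
\[
\Phi:D\setminus D_0\to M,\quad x\mapsto(x,\xi(x)),\qquad\quad
\Psi:[0,1]\times\Sigma\to M,\quad(s,x)\mapsto(x,v_s(x)).
\]
For an $(N-1)$-form $\theta$ on $M$, let $\theta[\Sigma]$ be its integral over the lift $x\mapsto(x,\nu(x))$ of $\Sigma$. Since $\xi$ is the normal of $\Sigma_0$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\theta[\Sigma]-\theta[\Sigma_0]=\int_{D\setminus D_0}\Phi^*d\theta+\int_{[0,1]\times\Sigma}\Psi^*d\theta .
\end{equation}

We compute $d\Psi$. Where $\xi^\top=0$ we have $\partial_s\Psi=0$, so the last integrand vanishes. Elsewhere, put
\[
\tau:=\xi^\top/|\xi^\top|,\qquad E:=\nu^\perp\cap\xi^\perp,\qquad B_s:=sA|_E+(1-s)A_0|_E .
\]
By (G1) and (G3), the forms $A|_E$, $A_0|_E-cI$ and $B_s$ lie in $\Gamma_{m-1}$. Write $v_s=\cos\vartheta\,\nu+\sin\vartheta\,\tau$ and $v_s':=-\sin\vartheta\,\nu+\cos\vartheta\,\tau$. A computation in the plane spanned by $\nu$ and $\tau$ gives
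\begin{equation}\label{eq:angle}
\tau\cdot v_s=\sin\vartheta=\frac{(1-s)|\xi^\top|}{|X_s|},\qquad\partial_sv_s=-\frac{|\xi^\top|}{|X_s|^2}\,v_s' .
\end{equation}
For $e\in E$, the derivative $\partial_ev_s$ is orthogonal to $v_s$, and
\begin{equation}\label{eq:dv}
\partial_ev_s=|X_s|^{-1}B_se+(\text{a multiple of }v_s').
\end{equation}

\medskip
\noindent\emph{Proof of (a).}
Let $f_t(x,v):=x+tv$, and define
\[\theta^t(V_1,\dots,V_{N-1}):=\det(v,df_tV_1,\dots,df_tV_{N-1}).\]
Then $\theta^t[\Sigma]=\int_\Sigma\det(I+tA)$. Moreover $d\theta^t=\partial_t(f_t^*\mathrm{vol})$, where $\mathrm{vol}$ is the volume form of $\R^N$.

The Jacobian determinant of $f_t\circ\Phi$ is $\det(I+tA_0)$, since $D\xi$ takes values in $\xi^\perp$. For $f_t\circ\Psi$, use the frame $(\partial_s,\tau,E)$ in the source and $(v_s,v_s',E)$ in the target. These have the same orientation, because $(v_s,v_s')$ is a rotation of $(\nu,\tau)$. Only the image of $\tau$ has a component along $v_s$. By \eqref{eq:angle} and \eqref{eq:dv}, the determinant is
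\[
t\,(1-s)\,|\xi^\top|^2\,|X_s|^{-3}\det\big(I+t|X_s|^{-1}B_s\big).
\]
Comparing coefficients of $t^{m-1}$ in \eqref{eq:stokes}, we obtain the identity
\begin{equation}\label{eq:calib}
\frac{\mathcal E}{m}=\int_{D\setminus D_0}\sigma_m(A_0)+\int_\Sigma\int_0^1\frac{(1-s)|\xi^\top|^2}{|X_s|^{m+2}}\,\sigma_{m-1}(B_s)\,ds .
\end{equation}
Both integrands are nonnegative, and $\sigma_m(A_0)\ge c$. For $s\in[1/4,3/4]$, (G2) and the binomial expansion give
\[
\sigma_{m-1}(B_s)\ge\sigma_{m-1}\big(sA|_E+(1-s)cI\big)\ge c'\sum_{j=0}^{m-1}\sigma_j(A|_E).
\]
Finally, $|\xi^\top|^2\sigma_j(A|_E)=T_j(\xi^\top,\xi^\top)$ by \eqref{eq:newton}. This proves (a).

\medskip
\noindent\emph{Proof of (b).}
For $l=0$, use the divergence theorem and (a). Let $l\ge1$. Call a vector on $M$ \emph{vertical} if it is tangent to the sphere factor. Say that a form has \emph{weight at most $j$} if it vanishes whenever $j+1$ of its arguments are vertical. The exterior derivative raises weight by at most one.

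Let $\theta$ be the coefficient of $t^{l-1}a$ in the form
\[
(V_1,\dots,V_{N-1})\mapsto\det(v,df\,V_1,\dots,df\,V_{N-1}),\qquad f(x,v):=x+tv+aY(x).
\]
It has weight at most $l-1$. By the definition of $T_{l-1}$ and \eqref{eq:reilly}, $\theta[\Sigma]=l\int_\Sigma\sigma_l\,Y\cdot\nu$, and likewise for $\Sigma_0$.

Let $\alpha:=v\cdot dx$ be the contact form on $M$. Its kernel $v^\perp\oplus v^\perp$ has dimension $2(N-1)$, and $d\alpha$ is symplectic on it. Wedging with $d\alpha$ is therefore an isomorphism from $(N-2)$-forms to $N$-forms on $\ker\alpha$, and it raises the vertical degree by exactly one. Hence there is a smooth $(N-2)$-form $\beta$, of weight at most $l-1$ and depending only on $\theta$, such that $d\theta+d\alpha\wedge\beta=0$ on $\ker\alpha$.

Replace $\theta$ by $\theta+\alpha\wedge\beta$. This does not change $\theta[\Sigma]$ or $\theta[\Sigma_0]$, since $\alpha$ vanishes on the lifts. Now $d\theta$ vanishes on $\ker\alpha$ and has weight at most $l$.

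The first integral in \eqref{eq:stokes} is bounded by $C|D\setminus D_0|$. For the second, let $e_i$ be an orthonormal eigenbasis of $B_s$, with eigenvalues $b_i$. The vectors $\partial_s\Psi$ and $d\Psi(e_i)$ lie in $\ker\alpha$. So in evaluating $d\theta$ we may replace $d\Psi(\tau)$ by $(\sin\vartheta\,v_s,0)$, which differs from it by an element of $\ker\alpha$. By subtracting multiples of $\partial_s\Psi$, we may also replace $d\Psi(e_i)$ by $(e_i,b_ie_i/|X_s|)$. Since $\partial_s\Psi$ is vertical, at most $l-1$ of these last vectors contribute their vertical parts. Using \eqref{eq:angle}, we get
\[
|\Psi^*d\theta|\le C|\xi^\top|^2\sum_{j=0}^{l-1}\ \sum_{i_1<\dots<i_j}|b_{i_1}\cdots b_{i_j}|
\le C|\xi^\top|^2\sum_{j=0}^{l-1}\sigma_j(B_s)
\le C\sum_{j=0}^{l-1}T_j(\xi^\top,\xi^\top).
\]
The second inequality is Lemma \ref{lem:algebra}(ii), which applies because $B_s\in\Gamma_{m-1}$ and $l-1\le m-2$. The third follows from $B_s\le sA|_E+CI$ and (G2). Now (b) follows from (a).
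\end{proof}

We now prove Lemma \ref{lem:engulf}. For $\eta>0$, put
\[
\mathcal P(A):=\sigma_m(A)-\eta\sum_{l=0}^{m-1}\sigma_l(A),\qquad g_0(\omega):=\rho_0(\omega)^n\,\mathcal P\big(\rho_0(\omega)A_{\Sigma_0}(\rho_0(\omega)\omega)\big).
\]
For all small $\eta$ we have $c\le g_0\le C$ and $c\le\mathcal P(I)\le C$. We will decrease $\eta$ twice more. All constants below are independent of $\eta$, $K$ and $\gamma$, and only those written $C_\delta$ depend on $\delta$.

\medskip
\noindent\emph{Step 1: Solve a curvature equation.}
Let $\mu>0$. The radial projection of $K$ to $\Sph^{N-1}$ is compact and $\Hs^{n-1}$-null. Cover it by finitely many geodesic balls $\mathcal B(\omega_i,r_i)$ with $r_i<1/4$ and $\sum r_i^{n-1}<\mu$. Fix $C_1>4^m\binom{N-1}{m}$. Summing bump functions, we find a smooth $g_1\ge0$ on $\Sph^{N-1}$ with
\begin{equation}\label{eq:g1}
g_1\ge C_1r_i^{-m}\ \text{ on }\mathcal B(\omega_i,2r_i),\qquad\int g_1\,d\omega\le C\sum_ir_i^{N-1-m}\le C\mu .
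\end{equation}
Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,3]$ and $\zeta=0$ on $[4,\infty)$. Writing $\omega=x/|x|$, consider the equation
\begin{equation}\label{eq:pde}
\mathcal P(|x|A)=|x|^{-n}g_0(\omega)+\zeta(|x|)g_1(\omega),
\end{equation}
or equivalently
\begin{equation}\label{eq:pde2}
\sigma_m=\eta\sum_{l=0}^{m-1}|x|^{l-m}\sigma_l+|x|^{-N}g_0+|x|^{-m}\zeta g_1 .
\end{equation}
The right side of \eqref{eq:pde} decreases along rays. It exceeds $\mathcal P(I)$ near the origin, and it is less than $\mathcal P(I)$ for $|x|\ge R$, where $R=R(n,m)\geq4$. So Theorem \ref{thm:exist} provides a star-shaped $D\subset B_R$ whose boundary $\Sigma$ is admissible and solves \eqref{eq:pde2}. Property (ii) follows from \eqref{eq:barrier}.

\medskip
\noindent\emph{Step 2: The solution contains $D_0$ and $K$.}
Suppose $s:=\min\rho/\rho_0<1$. Then $s\Sigma_0$ touches $\Sigma$ from inside at a point $x=sx_0$, and there $|x|A(x)\le|x_0|A_{\Sigma_0}(x_0)$. Now $\mathcal P=\sigma_m(1-\eta\sum_l\sigma_l/\sigma_m)$, so by (G2) $\mathcal P$ is nondecreasing on $\Gamma_m\cap\{\mathcal P>0\}$. Hence $|x|^{-n}g_0\le|x_0|^{-n}g_0$, which is false. Thus $D_0\subset D$. In particular, $1\le|x|\le R$ on $\Sigma$.

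Next, fix $\omega\in\mathcal B(\omega_i,r_i)$. The closed balls with center $s\omega$ and radius $s\sin r_i$ lie in the cone over $\mathcal B(\omega_i,2r_i)$, and they lie in $D$ for small $s>0$. Suppose they first meet $\Sigma$ for some $s\le2$, at a point $x$. Then $|x|\le\min\{2s,3\}$ and $A(x)\le(s\sin r_i)^{-1}I$. By \eqref{eq:g1} and \eqref{eq:pde2},
\[
C_1(2sr_i)^{-m}\le\sigma_m\le\binom{N-1}{m}\Big(\frac{2}{sr_i}\Big)^m,
\]
contrary to the choice of $C_1$. So $s\omega\in D$ for all $s\in(0,2]$. This proves (i).

\medskip
\noindent\emph{Step 3: The excess $\mathcal E$ is small.}
Set
\[Q(\Sigma):=\sum_{l=0}^{m-1}\int_\Sigma\sigma_l\,|x|^{l-m}\,x\cdot\nu .\]
Apply \eqref{eq:reilly} with $Y=x$ and $j=m$, and use \eqref{eq:pde2} and \eqref{eq:cone}. This gives
\[
\frac nm\int_\Sigma\sigma_{m-1}=\int_\Sigma\sigma_m\,x\cdot\nu=\eta\,Q(\Sigma)+\int g_0\,d\omega+\int\rho^n\zeta(\rho)g_1\,d\omega .
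\]
The hypersurface $\Sigma_0$ satisfies the same identity with $g_1=0$. Subtracting, and using Lemma \ref{lem:compare}(b) and \eqref{eq:g1}, we find $\mathcal E\le C\eta\,\mathcal E+C\mu$. We require $C\eta\le1/2$. Then $\mathcal E\le C\mu$, and Lemma \ref{lem:compare}(a) yields
\begin{equation}\label{eq:tilt}
|D\setminus D_0|+\sum_{j=0}^{m-1}\int_\Sigma T_j(\xi^\top,\xi^\top)\le C\mu .
\end{equation}

\medskip
\noindent\emph{Step 4: Localize away from $D_0$.}
Choose a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,1+\delta/2]$ and equals $1$ on $[1+\delta,\infty)$. Put
\[\varphi:=\chi(\lambda)^2,\qquad I_j:=\int_\Sigma\varphi\,\sigma_j .\]
For $1\le j\le m$, the identity \eqref{eq:reilly} with $Y=\varphi x$ reads
\[
(N-j)I_{j-1}+\int_\Sigma T_{j-1}\big((\nabla\varphi)^\top,x^\top\big)=j\int_\Sigma\varphi\,\sigma_j\,x\cdot\nu .
\]
Since $\nabla\varphi$ is parallel to $\xi$ and $T_{j-1}>0$, the Cauchy--Schwarz inequality gives
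\[
\big|T_{j-1}\big((\nabla\varphi)^\top,x^\top\big)\big|\le\varphi\,\sigma_{j-1}+C_\delta\,T_{j-1}(\xi^\top,\xi^\top).
\]
As $N-j\ge2$, we deduce from \eqref{eq:tilt} that
\begin{equation}\label{eq:chain}
I_{j-1}\le C_\delta\mu+j\int_\Sigma\varphi\,\sigma_j\,x\cdot\nu .
\end{equation}
For $j<m$, the last integral is at most $RI_j$. For $j=m$, we use \eqref{eq:pde2} and \eqref{eq:cone}:
\[
\int_\Sigma\varphi\,\sigma_m\,x\cdot\nu\le C\eta\sum_{l=0}^{m-1}I_l+\int_{\{\rho\ge(1+\delta/2)\rho_0\}}g_0\,d\omega+C\mu .
\]
The middle term on the right is at most $C_\delta|D\setminus D_0|\le C_\delta\mu$. Chaining the inequalities \eqref{eq:chain}, we arrive at
\[
\sum_{l=0}^{m-1}I_l\le C_\delta\mu+C\eta\sum_{l=0}^{m-1}I_l ,
\]
where $C$ does not depend on $\delta$. We fix $\eta=\eta(n,m)$ so that $C\eta\le1/2$ here as well. Then $\sum_lI_l\le C_\delta\mu$. Together with \eqref{eq:tilt}, this gives (iii) once $\mu$ is small enough. \hfill$\square$

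\begin{remark}
When $h=0$, as in all of the applications in the introduction, one may take $\eta=0$. The proof then needs only the Caffarelli--Nirenberg--Spruck case of Theorem \ref{thm:exist}, and it does not use Lemma \ref{lem:compare}(b).
\end{remark}

\section{Discussion}

Theorem \ref{thm:main} is a statement about sets. If $V$ is a stationary $n$-varifold in $U\setminus S$, it says that the closure of the support of $V$ obeys the barrier principle at every point of $S$. So the results proved for $(n,0)$-sets in \cite{Wh16} apply across $S$. We do not prove that $V$ has finite mass near $S$, or that it is stationary in $U$. To pass from a barrier to a first variation, one composes its defining function with a convex function, and our construction gives no uniform control on how convex that function must be. For the same reason, the theorem does not address the conjecture in \cite[Section 5]{Dim26} that Lipschitz viscosity solutions are stationary.

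Although the condition $\Hs^{n-1}(S)=0$ is sharp in terms of Hausdorff measure, Lemma \ref{lem:engulf} uses it only through the smallness of $\int g_1$ in \eqref{eq:g1}. It would be interesting to know which sets of finite positive $\Hs^{n-1}$ measure are removable, and in particular whether the purely unrectifiable ones are.

\end{document}
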